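# Capillary surfaces inside arbitrary convex polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a convex polyhedron in $\mathbb R^3$ be given, with contact angles satisfying the Concus–Finn inequality along its edges. We prove that for every large $H$ it contains an embedded, real analytic capillary $H$-surface of genus zero with one boundary curve inside each face. This surface is the unique energy minimizer for its volume, and the angle condition is sharp. For every $H>0$ we also construct minimizing surfaces with prescribed balanced positive forces. Finally, we show that the existence theorem of Alarcón and Souam for convex capillary surfaces fails as stated, and we determine its exact scope.

**Keywords.** Capillary surfaces, constant mean curvature, Minkowski problem.

**Mathematics Subject Classification.** 53A10, 49Q10, 52A39, 76B45.

## 1. Introduction

Let $\mathcal B\subset\mathbb R^3$ be a closed convex polyhedral region with faces $F_1,\dots,F_m$ and outer unit normals $p_1,\dots,p_m$. Assign an angle $\theta_j\in(0,\pi)$ to each face. A *drop* is a set $E\subset\mathcal B$ of finite volume and perimeter. Its boundary consists of a free surface $\Sigma$ and wetted regions $D_j\subset F_j$, and its energy is
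$$\mathcal E(E)=\operatorname{Area}(\Sigma)-\sum_j\cos\theta_j\operatorname{Area}(D_j).$$
A smooth drop is critical under a volume constraint exactly when $\Sigma$ is a *capillary surface*. This means that $\Sigma$ has constant mean curvature $H$ and meets $F_j$ at the angle $\theta_j$, measured inside the drop; see [Fi]. We call
$$f_j=\operatorname{Area}(D_j)-\frac{\sin\theta_j}{2H}\operatorname{Length}(\partial D_j)$$
the *force* on $F_j$.

Much of what is known about these surfaces is rigidity, as in [CK, So]. Minimizers are regular along the faces [Ta, DM1], but that theory says nothing about the edges or the topology. Capillary surfaces that cross the edges appear in [Li].

The closest work is due to Alarcón and Souam [AS1, AS2]. Let $B_j\subset\mathbb S^2$ be the open disk of radius $\pi-\theta_j$ about $p_j$. Call a capillary surface *convex* if it is $C^1$ up to the boundary, its interior is positively curved, its drop is a convex body, and each $\gamma_j=\Sigma\cap F_j$ is a convex Jordan curve interior to $F_j$. Theorem 1.1 of [AS2] assumes that $\theta_j>\pi/2$, that the disks $\overline B_j$ are pairwise disjoint, and that
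$$\sum_jf_jp_j=0,\qquad a_j:=f_j+\frac{\pi\sin^2\theta_j}{4H^2}>0. \tag{1.1}$$
It asserts that *some* region with normals $p_j$ contains a convex capillary surface with these forces, of class $C^{1,1}$ up to the boundary. Higher regularity, stability and minimality are left open there.

In our main result the polyhedron is prescribed and arbitrary, acute angles are allowed, and only adjacent faces are constrained.

**Theorem 1.1.** *Let $\mathcal B$ be a compact convex polyhedron. Assume that along every edge $F_i\cap F_j$, with interior dihedral angle $\alpha_{ij}$,*
$$\theta_i+\theta_j>\pi+\alpha_{ij},\qquad\text{equivalently}\qquad \overline B_i\cap\overline B_j=\emptyset. \tag{1.2}$$
*Then for every sufficiently large $H$ there is an embedded capillary surface $\Sigma$ in $\mathcal B$, with mean curvature $H$ and contact angles $\theta_j$, such that:*

*(i) $\Sigma$ is connected, has genus zero, and is real analytic up to the boundary.*

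*(ii) Each $\gamma_j=\Sigma\cap F_j$ is a single Jordan curve interior to $F_j$.*

*(iii) Its drop $E_H$ is the unique minimizer of $\mathcal E-2H\operatorname{Vol}$, hence the unique minimizer of $\mathcal E$ among drops of its volume.*

*(iv) $\Sigma$ lies within distance $O(1/H)$ of the edges, and every volume slightly below $\operatorname{Vol}(\mathcal B)$ is the volume of some $E_H$.*

*Conversely, if (1.2) fails along some edge, then for large $H$ every minimizer of $\mathcal E-2H\operatorname{Vol}$ wets part of that edge.*

Inequality (1.2) is the condition of Concus and Finn [CF] for the complementary fluid to spread along an edge. No condition is needed at the vertices.

Next we prescribe the forces, as in [AS2], with no restriction on $H$.

**Theorem 1.2.** *Let $m\ge3$, $H>0$ and $\theta_j\in(0,\pi)$, and let the disks $\overline B_j$ be pairwise disjoint. Let $f_j>0$ satisfy $\sum f_jp_j=0$. Then some polyhedral region with normals $p_j$ contains a compact embedded capillary surface $\Sigma$, possibly disconnected, with mean curvature $H$, angles $\theta_j$ and forces $f_j$. It is real analytic up to the boundary, meets every face and no edge, and minimizes $\mathcal E$ for its volume. Moreover:*

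*(a) If the $p_j$ lie in a plane, as they must when $m=3$, then $\Sigma$ is connected and has genus zero.*

*(b) If the $p_j$ span $\mathbb R^3$ and the polytope with normals $p_j$ and face areas $f_j$ is simple, then (i) and (ii) hold for all large $H$.*

Convexity is absent from these statements for a reason. Normalize $H=1/2$, assume the $\overline B_j$ disjoint, and put $\Omega=\mathbb S^2\setminus\bigcup\overline B_j$. Let $\mathcal D$ be the set of $a\in[0,\infty)^m$ satisfying the equation in (1.1). For $a\in\mathcal D$, Minkowski's theorem gives a convex body $Y_a$ with area measure
$$dp|_\Omega+\sum_ja_j\delta_{p_j}.$$
Let $O_j$ be its support set in the direction $p_j$, and let $h$ denote support functions. Consider the condition
$$h_{Y_a}=h_{O_j}\quad\text{on }B_j\quad\text{for every }j. \tag{C}$$

**Theorem 1.3.** *Let $m\geq3$ and $\theta_j\in(0,\pi)$, with the $\overline B_j$ disjoint. Let $\mathcal A$ be the set of data $a$ of convex capillary surfaces with $H=1/2$.*

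*(a) $\mathcal A$ consists exactly of the $a\in\mathcal D$ satisfying (C). Each such surface is unique up to translations, real analytic up to the boundary, and stable.*

*(b) $\mathcal A$ is closed and contains a neighborhood in $\mathcal D$ of the spherical datum $a^0=(\pi\sin^2\theta_j)_j$. It contains no point with a zero coordinate. Hence, whenever the $p_j$ are linearly dependent, it omits a nonempty open subset of $\mathcal D$ consisting of positive data.*

*(c) There are data with $m=4$, all $\theta_j>\pi/2$ and all $f_j>0$ that do not belong to $\mathcal A$.*

Parts (b) and (c) give two independent refutations of the existence assertion in [AS2, Theorem 1.1]. In [AS2, Sec. 3], $\partial Y_a$ is taken to consist of a smooth surface and the faces $O_j$. It may also contain creases with normals in $B_j$, which have zero area and escape the estimates used there. The uniqueness and the balancing condition of [AS2] are correct.

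Theorem 1.1 is proved in Secs. 3 and 4. The main point is that, near a vertex, minimizers are monotone under dilations. Theorems 1.2 and 1.3 are proved in Secs. 5 and 6.

## 2. Preliminaries

We rescale so that $H=1/2$. Put $c_j=-\cos\theta_j$ and $r_j=\sin\theta_j$, so that $B_j=\{p:\langle p,p_j\rangle>c_j\}$. The face $F_j$ lies in the plane $\Pi_j=\{\langle x,p_j\rangle=t_j\}$. We write $|\cdot|$ for volume, area or length, and $\mathbb B(z,s)$ for balls.

Let $N$ be the outer normal of a smooth drop, $A=dN$, and $K=\det A$. Along $\gamma_j=\partial D_j$, let $\mu$ be the outer conormal of $\Sigma$, and let $\mathsf n$ and $\kappa$ be the outer normal and the curvature of $\partial D_j$ in $\Pi_j$. Then
$$N=c_jp_j+r_j\mathsf n,\qquad \mu=r_jp_j-c_j\mathsf n.$$
The curve $\gamma_j$ is a line of curvature, and $k:=\langle A\mu,\mu\rangle=1-r_j\kappa$.

The Jacobi operator $L=\Delta+|A|^2=\Delta+1-2K$ annihilates the normal components of Killing fields, and $L\langle x,N\rangle=1$. If a Killing field or a dilation field is tangent to $\Pi_j$, its normal component $u$ satisfies
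$$r_j\partial_\mu u+c_jku=0\quad\text{on }\gamma_j. \tag{2.1}$$

We use the following regularity theory ([Ta]; [DM1, Theorem 1.10, Corollary 1.4, Secs. 2–3]; [DM2]).

**Theorem 2.1.** *Suppose that $\mathcal E(E)\le\mathcal E(E')+\Lambda|E\triangle E'|$ for all perturbations $E'$ in small balls that miss the edges. Then, away from the edges, $E$ satisfies uniform density estimates and $\Sigma$ is an embedded $C^{1,\alpha}$ surface with boundary. This boundary is $\Sigma\cap\partial\mathcal B$, it bounds the wetted regions, and the contact angles are $\theta_j$. Sequences with uniform constants subconverge to sets of the same kind, with local $C^1$ convergence of the free surfaces.*

A $C^{1,\alpha}$ capillary surface is real analytic up to the boundary. Indeed, near a boundary point it is a graph in the direction $\mathsf n$ over a half-disk. The graph solves an elliptic conormal problem with analytic data, so Schauder theory and [Mo] apply. For the same reason, the convergence in Theorem 2.1 is smooth for capillary surfaces.

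Put $J(E)=\mathcal E(E)-|E|$. We call $E$ an *$\epsilon$-minimizer* if
$$J(E')\ge J(E)-\epsilon v^2\quad\text{whenever } v=|E'|-|E|\text{ satisfies }\epsilon|v|\le1.$$
Away from the edges, such a drop is bounded by an analytic capillary surface with $H=1/2$.

Let $U\subset\mathcal B$ be a Lipschitz domain with outer normal $\nu_U$, and let $\xi$ be a smooth vector field on $\overline U$ with $|\xi|\le1$. The divergence theorem on $U\setminus E$ and on $U\cap E$ gives two inequalities.

- If $\xi=\nu_U$ on $\partial U\setminus\partial\mathcal B$ and $\langle\xi,p_j\rangle\ge c_j$ on $\overline U\cap F_j$, then
$$\mathcal E(E\cup U)\le\mathcal E(E)+\int_{U\setminus E}\operatorname{div}\xi. \tag{2.2}$$
- If $\xi=-\nu_U$ on $\overline E\cap\partial U\setminus\partial\mathcal B$ and $\langle\xi,p_j\rangle\le c_j$ on $\overline U\cap F_j$, then
$$\mathcal E(E\setminus U)\le\mathcal E(E)-\int_{U\cap E}\operatorname{div}\xi. \tag{2.3}$$

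From [Sc] we use mixed volumes $V(\cdot,\cdot,\cdot)$, Minkowski's first inequality with its equality case, and the Alexandrov–Fenchel inequality. We also use that a convex body is determined up to translation by its area measure, and depends continuously on it.

When the $\overline B_j$ are pairwise disjoint we set
$$W=\{w:|w|\le1,\ \langle w,p_j\rangle\le c_j\text{ for all }j\}.$$
This is a convex body. Its face with normal $p_j$ is the flat disk spanned by $\partial B_j$, so $h_W(p_j)=c_j$.

## 3. Existence

Assume (1.2). We first show that it implies a corresponding condition at the vertices.

**Claim 3.1.** *Every edge or vertex has a unit vector $q$ in the relative interior of its normal cone such that $\langle q,p_j\rangle<c_j$ for all faces $F_j$ containing it.*

For an edge, take $q$ on the arc $p_ip_j$ between the two disks.

For a vertex, let $p_1,\dots,p_d$ be the normals of its faces in cyclic order, and put
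$$Z=\{w:\langle w,p_j\rangle\le c_j,\ j\le d\}.$$
The recession cone of a facet of $Z$ is a facet of the tangent cone of $\mathcal B$, so all facets of $Z$ are unbounded. The bounded edges of $Z$ therefore form no cycle, and some vertex of $Z$ lies on at most one of them. Two consecutive edges at that vertex are rays, and they bound a facet that is a planar sector. If this facet has normal $p_i$, the rays are parallel to the two edges of the tangent cone orthogonal to $p_i$. Hence the facet is
$$\{\langle w,p_i\rangle=c_i,\ \langle w,p_{i\pm1}\rangle\le c_{i\pm1}\}.$$
By (1.2), the circle $\partial B_i$ lies in its relative interior. So $\partial B_i$ misses $\overline B_j$ for every $j\le d$ with $j\neq i$. A point of the arc $p_ip_{i+1}$ just outside $\overline B_i$ satisfies all the required inequalities, and a small perturbation moves it into the interior of the normal cone. This proves Claim 3.1.

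Minimizers of $J$ exist when $\mathcal B$ is compact. To see this, let $W(x)$ be the set of $w$ with $|w|\le1$ and $\langle w,p_j\rangle\le c_j$ for all $F_j\ni x$. By Claim 3.1 and a partition of unity, there are a smooth field $\xi$ and $\eta>0$ with $\mathbb B(\xi(x),\eta)\subset W(x)$. Then
$$\mathcal E(E)=\int_{\partial^*E}\big(h_{W(x)}(\nu_E)-\langle\xi,\nu_E\rangle\big)+\int_E\operatorname{div}\xi.$$
The first integrand is at least $\eta$, lower semicontinuous, and convex in $\nu_E$. This gives compactness, and lower semicontinuity follows from Reshetnyak's theorem [AFP, Theorem 2.38].

Call a sequence $(\mathcal B_n,E_n)$ *expanding* if:

- $\mathcal B_n$ has the same normals and combinatorial type as a compact polyhedron $\mathcal B$;
- $\mathcal B_n/R_n\to\mathcal B$ for some $R_n\to\infty$;
- $E_n\subset\mathcal B_n$ is an $\epsilon_n$-minimizer, with $\epsilon_nR_n\to0$.

In Theorem 1.1 we have $\mathcal B_n=2H_n\mathcal B$ and $\epsilon_n=0$. The extra generality is used in Sec. 5.

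**Claim 3.2.** *An $\epsilon$-minimizer in any polyhedral region satisfying (1.2) stays at positive distance from the edges. For an expanding sequence there are $\delta,C>0$ such that, for large $n$, $E_n$ omits the points within $\delta$ of the edges and contains those farther than $C$ from them.*

Place a vertex at the origin and take $q$ from Claim 3.1. Then $\langle x,q\rangle\le-b|x|$ on the region, for some $b>0$. With $z=-q/4$, we have $|x-z|^2\le\frac1{16}-\frac b4|x|$ when $|x|\le b/4$. For small $\rho$, the set
$$U=\{x\in\mathcal B:\ |x|<\rho,\ |x-z|^2>\tfrac1{16}-\tfrac{b\rho}8\}$$
is therefore a relative neighborhood of the vertex contained in $\mathbb B(0,\rho/2)$. On $U$, the field $\xi=(x-z)/|x-z|$ is close to $q$ and has divergence at least $3$. By (2.3),
$$J(E\setminus U)\le J(E)-2|E\cap U|.$$
Hence $|E\cap U|=0$ as soon as $\epsilon|E\cap U|\le1$.

For an edge, make the same construction in the plane orthogonal to it, with a much smaller $\rho$. The divergence is still at least $3$. We obtain a thin prism $U$ along the edge, which we cut off inside the vertex neighborhoods already known to miss $E$. Then (2.3) applies again. For an expanding sequence the choices are independent of $n$, because $|U|=O(R_n)$.

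Next suppose that
$$t_j-\langle z,p_j\rangle\ge4c_j\quad\text{for every face meeting }\overline{\mathbb B}(z,4). \tag{3.1}$$
With $U=\mathcal B\cap\mathbb B(z,4)$ and $\xi=(x-z)/4$, inequality (2.2) gives $J(E\cup U)\le J(E)-\frac14|U\setminus E|$. So $U\subset E$ when $\epsilon$ is small. If $x$ is far from the edges, $\mathbb B(x,8)$ meets at most one face $F_j$. Take $z=x-4\max(c_j,0)p_j$, or $z=x$ if it meets none. Then (3.1) holds and $x\in U$. This proves Claim 3.2.

The same barrier gives the converse in Theorem 1.1. If (1.2) fails along $F_i\cap F_j$, the open arc $p_ip_j$ contains a point $q\in\overline B_i\cap\overline B_j$. Then (3.1) holds for $z=y-4q$, for all $y$ on the edge far from its ends. These balls cover a relative neighborhood of the middle of the edge, apart from the edge itself.

We now take limits of an expanding sequence. Move the origin to a vertex, or to points of an edge whose distance to the vertices tends to infinity. On larger and larger balls, $\mathcal B_n$ then coincides with a fixed cone or wedge $\mathcal C$. By Theorem 2.1 and Claim 3.2, a subsequence of $E_n$ converges to a set $E_\infty\subset\mathcal C$. Its free surface $S$ is a smooth capillary surface, at distance between $\delta$ and $C$ from the edges.

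**Claim 3.3.** *Two expanding sequences in the same regions, with the same origins, have the same limits. Moreover, $\psi:=-\langle x,N\rangle>0$ on $S$. For a vertex, radial projection maps $S$ diffeomorphically onto the spherical polygon $\mathcal C\cap\mathbb S^2$ minus its corners. For a wedge, $S$ is the product of the edge with an arc joining the two faces.*

Let $E_n'\to E'_\infty$ be a second sequence, and fix $\lambda>1$. Put
$$G_n=\lambda E_n',\qquad T_s=(G_n\setminus E_n)\cap\mathbb B(0,s),\qquad \omega_n(s)=|T_s|.$$
Perimeter is submodular, and wetted area is additive under unions and intersections. Thus, for almost every $s$ in a fixed bounded interval and for large $n$,
$$\mathcal E(E_n\cup T_s)+\mathcal E(G_n\setminus T_s)\le\mathcal E(E_n)+\mathcal E(G_n)+2\omega_n'(s).$$
The $\epsilon_n$-minimality of $E_n$ and of $G_n/\lambda$ gives
$$(1-\lambda^{-1})\,\omega_n\le2\omega_n'+2\epsilon_n\omega_n^2.$$
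Integrate over $[s,s+1]$ and pass to the limit. For $\omega(s)=|(\lambda E'_\infty\setminus E_\infty)\cap\mathbb B(0,s)|$ we obtain
$$\omega(s+1)\ge\big(1+\tfrac12(1-\lambda^{-1})\big)\,\omega(s).$$
Since $\omega(s)=O(s^3)$, this forces $\omega\equiv0$. So $\lambda E'_\infty\subset E_\infty$ for every $\lambda>1$. Letting $\lambda\to1$ and exchanging the sequences gives $E'_\infty=E_\infty$.

In particular $\lambda E_\infty\subset E_\infty$, so $\psi\ge0$. The function $\psi$ satisfies $L\psi=-1$ and (2.1). An interior zero contradicts the equation, and a boundary zero contradicts Hopf's lemma. Hence $\psi>0$.

It follows that a ray from the origin crosses $S$ transversally, and always into the drop. Unless it runs along an edge, the ray starts outside the drop and ends inside it. So it meets $S$ exactly once, which settles the case of a vertex.

For a wedge, the argument applies with any point $y$ of the edge as the origin. Thus $\langle x-y,N\rangle<0$ for all such $y$, and $N$ is orthogonal to the edge. The cross-section of $S$ is then a single arc of radius $1$, determined by the contact angles. This proves Claim 3.3.

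**Claim 3.4.** *For large $n$, the free surface $\Sigma_n$ of an expanding sequence satisfies (i) and (ii).*

It suffices to prove this along a subsequence of any given sequence, so assume convergence at every vertex. By Claim 3.3 and compactness, there is $\ell$ with the following property. For large $n$, along each edge and at distance at least $\ell/2$ from the vertices, $\Sigma_n$ is a small $C^1$ graph over the corresponding cylindrical strip. The ends of the vertex limits then have the same property.

Cut $\Sigma_n$ by the planes orthogonal to the edges at distance $\ell$ from their endpoints. Each edge carries a rectangle with one side on each adjacent face. The piece at a vertex is diffeomorphic to the limit $S$ with its half-strip ends removed. By Claim 3.3 it is a disk, whose boundary alternates between cuts and one arc on each incident face.

Thus $\Sigma_n$ consists of one disk per vertex and one band per edge, joined as in the edge graph of $\mathcal B$. It is connected, and its Euler characteristic is $2-m$ by Euler's formula. The arcs on $F_j$ join cyclically into one curve. So $\Sigma_n$ has $m$ boundary components and genus zero. This proves Claim 3.4.

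## 4. Uniqueness

Suppose that $2H_n\mathcal B$ contains two distinct minimizers of $J$, with $H_n\to\infty$. Let $d_n>0$ be the Hausdorff distance between their free surfaces, attained at a point $x_n$ of the first. Move the origin to a vertex or an edge point at bounded distance from $x_n$, as in Sec. 3. By Claim 3.3, along a subsequence both surfaces converge smoothly to the same $S$. Also $d_n\to0$ and $x_n\to x_\infty\in S$.

The radial field is transversal to $S$ and tangent to the faces. Over an exhaustion of $S$, we may therefore write the two surfaces as $(1+g_n(x))x$ and $(1+g_n'(x))x$. The functions $\psi\,(g_n'-g_n)/d_n$ are locally bounded. Subtracting the two boundary value problems and using Schauder estimates, we obtain a limit $u$ satisfying $Lu=0$ and (2.1). The choice of $d_n$ and $x_n$ gives $|u|\le1$ and $u(x_\infty)\ne0$.

The quotient $v=u/\psi$ satisfies $\operatorname{div}(\psi^2\nabla v)=\psi v$ and $\partial_\mu v=0$. Testing with $\eta^2v$, where $\eta$ is a cutoff function, gives
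$$\int_S\frac{\eta^2u^2}{\psi}\le\int_Su^2|\nabla\eta|^2.$$
The ends of $S$ are strips, so its area grows linearly. For a standard cutoff at radius $s$, the right side is $O(1/s)$. Hence $u\equiv0$, a contradiction.

This proves (iii). By uniqueness and compactness, $|E_H|$ is continuous in $H$. By Claim 3.2, it is less than $|\mathcal B|$ and tends to $|\mathcal B|$. This gives (iv) and completes the proof of Theorem 1.1.

## 5. Proof of Theorem 1.2

For $t\in\mathbb R^m$, put $\mathcal B(t)=\{x:\langle x,p_j\rangle\le t_j\ \forall j\}$ and $\Phi=\sum f_jt_j$. By the balancing condition, $\Phi$ is translation invariant, and it is positive when $\mathcal B(t)$ has interior. Following Nehari's method, we minimize
$$I(E,t)=\max_{\lambda>0}\big(\lambda^2\mathcal E(E)+\lambda\Phi-\lambda^3|E|\big)$$
over all $t$ and all drops $E\subset\mathcal B(t)$ of positive volume. This functional is scale invariant.

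Fix $w_0\in\operatorname{int}W$. Since $\mathcal E(E)\ge\int_{\partial^*E}h_{W-w_0}(\nu_E)$, the energy controls the perimeter. Take a minimizing sequence with $|E_n|=1$ and $0\in\mathcal B(t^n)$. The energies and the $t^n$ are bounded, so we may assume $t^n\to t$.

If the $p_j$ span $\mathbb R^3$, the regions are uniformly bounded and $E_n$ subconverges in $L^1$. Otherwise we may assume the $p_j$ horizontal, and we apply Steiner symmetrization in $x_3$. This does not increase the perimeter. It preserves the wetted areas, which are limits of areas of vertical slices. The symmetrized sets are $\{|x_3|<u_n\}$, with $u_n$ bounded in $BV(\mathbb R^2)$ and supported in a fixed disk. So they also subconverge in $L^1$.

For lower semicontinuity, let $W_\delta(x)$ be the unit ball if $\langle x,p_j\rangle<t_j-\delta$ for all $j$, and $W$ otherwise. Apply Reshetnyak's theorem to $h_{W_\delta(x)-w_0}$ and let $\delta\to0$.

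Thus a minimizer $(E,t)$ exists, and it minimizes $\mathcal E$ for its volume. Rescale it so that the maximum occurs at $\lambda=1$. With $V=|E|$ and $\mathcal E=\mathcal E(E)$,
$$3V=2\mathcal E+\Phi,\qquad 3I=\mathcal E+2\Phi. \tag{5.1}$$

**Claim 5.1.** *$E$ is a $(2/V)$-minimizer.*

Suppose that $|E'|=V+v$ with $|v|\le V/2$, and that $\mathcal E(E')-\mathcal E<e:=v-2v^2/V$. Let $\lambda$ maximize $\lambda^2(\mathcal E+e)+\lambda\Phi-\lambda^3(V+v)$. This maximum exceeds $I(E',t)\ge I(E,t)$, so $e>\lambda v$. Hence $v\neq0$ and $|\lambda-1|>2|v|/V$.

On the other hand, $\lambda$ is the zero of $s\mapsto3(V+v)s-2(\mathcal E+e)-\Phi/s$. This function has slope at least $3V/2$, and by (5.1) its absolute value at $s=1$ is at most $3|v|$. So $|\lambda-1|\le2|v|/V$, a contradiction. This proves Claim 5.1.

By Claim 3.2 and Theorem 2.1, $\Sigma$ is an analytic capillary surface that misses the edges. It is compact by the density estimates.

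The maximum in $\lambda$ is nondegenerate, so $(E,t)$ is critical for $\mathcal E+\Phi-V$. Move $\Pi_j$, and deform $E$ by a field equal to $p_j$ near $D_j$ and vanishing near the other wetted regions. This gives $f_j=|D_j|-r_j|\gamma_j|$. In particular $D_j\ne\emptyset$, so all $m$ faces are present. It remains to prove (a) and (b).

**Proof of (b).** After normalization the forces are $R^2f_j$, with $R=2H$. Let $\mathcal P$ be the polytope in the statement. Use a star for quantities computed from $(E/R,t/R)$ and the original $f_j$. Comparison with $R\mathcal P$, together with (5.1), gives
$$\mathcal E^*/R+2\Phi^*\le6|\mathcal P|+o(1),\qquad 3V^*=2\mathcal E^*/R+\Phi^*.$$
By Minkowski's inequality,
$$\Phi^*\ge3|\mathcal P|^{2/3}|\mathcal B^*|^{1/3}\ge3|\mathcal P|^{2/3}(V^*)^{1/3}\ge3|\mathcal P|^{2/3}(\Phi^*/3)^{1/3}.$$
So $\Phi^*\ge3|\mathcal P|$. It follows that $\Phi^*\to3|\mathcal P|$ and $V^*\to|\mathcal P|$, and equality holds in the limit throughout. Hence $\mathcal B^*\to\mathcal P$ after translations. As $\mathcal P$ is simple, the combinatorial types eventually agree. By Claim 5.1 we have an expanding sequence with $\epsilon=O(R^{-3})$, and Claim 3.4 applies.

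**Proof of (a).** We use the symmetric minimizer constructed above. Each vertical line meets $D_j$ in a centered segment or not at all, so $D_j$ consists of $\chi_j\ge1$ disks. Put $\sigma=\sum f_jc_j$.

**Claim 5.2.** $I\ge\sigma>0$.

Put $b_j=c_j-\langle w_0,p_j\rangle>0$, so that $\sigma=\sum f_jb_j>0$. Let
$$d_j=\frac{t_j-\langle x,p_j\rangle}{b_j},\qquad d=\min_jd_j,\qquad \rho=\max d.$$
Evaluating at a maximum point of $d$ gives $\Phi\ge\rho\sigma$.

On the cell $\{d=d_j\}$, define $\xi=(\rho-d)\zeta_j$, where $\zeta_j=c_jp_j-w_0\in W-w_0$. Its divergence is $1$ in each cell. Across interfaces its distributional divergence is nonnegative, because
$$\langle\zeta_j-\zeta_i,\ p_j/b_j-p_i/b_i\rangle\ge0.$$
Since $\xi\in\rho(W-w_0)$ on $\mathcal B(t)$, the divergence theorem gives $V\le\rho\mathcal E$. Taking $\lambda=1/\rho$ in the definition of $I$ proves Claim 5.2.

Consider variations $y=(u,\tau)$, where $u$ is the normal speed of $\Sigma$ and $\tau_j$ is the speed of $\Pi_j$. The curve $\gamma_j$ moves in the direction $\mathsf n$ with speed $\eta=(u-c_j\tau_j)/r_j$. For a smooth drop with $\langle N,p_j\rangle=\cos\beta$ along $\gamma_j$, the first variation of $\mathcal E+\Phi-V$ is
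$$\int_\Sigma(\operatorname{tr}A-1)u+\sum_j\int_{\gamma_j}(c_j-\cos\beta)\eta+\sum_j\tau_j\Big(f_j-|D_j|+\int_{\gamma_j}\sin\beta\Big).$$
At our minimizer,
$$\delta\operatorname{tr}A=-Lu,\qquad \delta\beta=\partial_\mu u-\frac{k(\tau_j-c_ju)}{r_j},\qquad \delta\big(|D_j|-r_j|\gamma_j|\big)=\int_{\gamma_j}k\eta.$$
The Hessian is therefore
$$Q(y,y)=\int_\Sigma\big(|\nabla u|^2-|A|^2u^2\big)+\sum_j\frac1{r_j}\int_{\gamma_j}k\,(c_ju^2-2u\tau_j+c_j\tau_j^2). \tag{5.2}$$

As in [BC], we use dilations and parallel surfaces. Let $z=(\langle x,N\rangle,t)$ and $o=(1,c)$. Both have $\delta\beta=0$, and integration by parts gives
$$Q(z,y)=-\int_\Sigma u-\sum_j\tau_j(|D_j|+f_j),$$
$$Q(o,y)=-\int_\Sigma(1-2K)u-\sum_j\tau_jr_j\big(|\gamma_j|-2\pi r_j\chi_j\big).$$
With $T=\int_\Sigma K+\pi\sum\chi_jc_jr_j^2$, and using (5.1), we obtain
$$Q(z,z)=-2\mathcal E-2\Phi,\qquad Q(z,o)=-\mathcal E-\sigma,\qquad Q(o,o)=-\mathcal E+\sigma+2T. \tag{5.3}$$
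Minimality of $I$ implies $Q\ge0$ on the $Q$-orthogonal complement of $z$. So $Q$ has index one, and we have:

(∗) If $Q(y,y)=0$ and $y$ is $Q$-orthogonal to some $y'$ with $Q(y',y')<0$, then $y\in\ker Q$.

The function $N_3=\langle N,e_3\rangle$ satisfies $LN_3=0$ and (2.1). On each component of $\Sigma$ it is nonzero at a highest point. It also has integral zero there, since $\Delta x_3=-N_3$ and $\mu_3=-c_j\mathsf n_3$. So it changes sign on each component.

Suppose $\Sigma$ has two components. Take multiples of $|N_3|$ on them, of opposite signs and with total integral zero, and take $\tau=0$. By (∗) this variation lies in $\ker Q$. Then $|N_3|$ is a Jacobi field with interior zeros, contradicting the maximum principle. Hence $\Sigma$ is connected.

Let $g$ be its genus. By Gauss–Bonnet,
$$\int_\Sigma K=4\pi(1-g)-\sum_j\chi_j|B_j|.$$
Each of the $\chi_j$ boundary curves on $F_j$ is mapped by $N$ onto $\partial B_j$ with degree one. So $N$ has degree $1-g$ over $\Omega$ and degree $1-g-\chi_j$ over $B_j$.

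Suppose $g\ge1$. Then
$$\int_\Sigma K|N_3|<0,\qquad T=4\pi(1-g)-\pi\sum_j\chi_j(1-c_j)^2(2+c_j)<0.$$
For $y=(|N_3|,0)$ we have $Q(y,y)=0$, $Q(y,z)<0$ and $Q(y,z-o)>0$. Hence $Q(y,z-bo)=0$ for some $b\in(0,1)$. By (5.3), (5.1) and Claim 5.2,
$$-Q(z-bo,z-bo)=\big(1+(1-b)^2\big)\mathcal E+2\Phi-(2b+b^2)\sigma-2b^2T>3(I-\sigma)\ge0.$$
Now (∗) gives $y\in\ker Q$, contradicting $Q(y,z)<0$. So $g=0$, and Theorem 1.2 is proved.

## 6. Proof of Theorem 1.3

The passage between $H$-surfaces and the Minkowski problem through parallel surfaces is the idea of [AS1, AS2]. We extend functions on $\mathbb S^2$ homogeneously of degree one, write $Dh$ for the Euclidean gradient, and put $R_h=\nabla^2h+h\operatorname{Id}$.

**Claim 6.1.** *A convex capillary surface with data $a$ is analytic up to the boundary. Moreover, $a\in\mathcal D$, condition (C) holds, and the drop is a translate of $Y_a+W$.*

The principal curvatures lie in $(0,1)$, so $\Sigma$ is $C^{1,1}$ and hence analytic up to the boundary. Since $r_j\kappa\le1$, the set $D_j$ is the sum of the $j$-th face of $W$ and a compact convex planar set $O_j$. Steiner's formula gives $|O_j|=a_j$.

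Let $h=h_E-h_W$. On $\overline B_j$ it equals $h_{O_j}$. The Gauss map is a diffeomorphism from the interior of $\Sigma$ onto $\Omega$, and there $R_h=A^{-1}-\operatorname{Id}$ is positive with determinant $1$. The analytic curves $\gamma_j$ are strictly convex, so $h$ is $C^1$ across $\partial B_j$. Hence $h$ is convex. It is the support function of a body with area measure $dp|_\Omega+\sum a_j\delta_{p_j}$. This proves Claim 6.1.

**Claim 6.2.** *If $a\in\mathcal D$ satisfies (C), then $a\in\mathcal A$.*

Let $M$ be the $C^{1,1}$ surface at distance $1$ outside $Y=Y_a$, and put $t_j=h_Y(p_j)+c_j$. Each $x\in M$ can be written as $y+N$, where $y$ is a support point of $Y$ in the direction $N$. If $N\in B_j$, then (C) gives $y\in O_j$, so $\langle x,p_j\rangle>t_j$. If $N\notin\overline B_j$, then $\langle x,p_j\rangle<t_j$. If $N\in\partial B_j$, then $\langle x,p_j\rangle\le t_j$.

Thus $\Sigma:=M\cap\mathcal B(t)=N^{-1}(\overline\Omega)$. It meets $\Pi_j$ at the angle $\theta_j$ along a convex curve that misses the other planes. This curve bounds the sum of $O_j$ and the $j$-th face of $W$, so the data are $a$.

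For a Borel set $\omega\subset\mathbb S^2$, the local Steiner formula shows that the Lebesgue measure of $\omega$ and the area measure of $Y$ on $\omega$ are, respectively,
$$\int_{N^{-1}(\omega)}\det A\qquad\text{and}\qquad\int_{N^{-1}(\omega)}\det(\operatorname{Id}-A).$$
These agree for $\omega\subset\overline\Omega$. The points where $A$ is undefined or singular have null Gauss image. Every other point is the only preimage of its normal. It follows that $\det(\operatorname{Id}-A)=\det A$ almost everywhere on $\Sigma$, that is, $\operatorname{tr}A=1$.

So $\Sigma$ is an analytic capillary surface with $K\ge0$. Away from umbilics, $\Delta\log(1-4K)=4K$. By the maximum principle, an interior zero of $K$ would force $K\equiv0$, which is impossible. This proves Claim 6.2.

We need an extension procedure. Let $h\in C^2(\overline\Omega)$, and suppose that $\langle Dh,p_j\rangle$ equals a constant $s_j$ on $\partial B_j$. Extend $h$ over $B_j$ by
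$$h(x)=s_j\langle x,p_j\rangle+G_j(x^\perp),\qquad G_j(\mathsf n)=\frac{h(c_jp_j+r_j\mathsf n)-c_js_j}{r_j}.$$
Here $x^\perp$ is the projection on $p_j^\perp$, and $G_j$ is homogeneous of degree one. The extension is $C^1$ across $\partial B_j$. If $R_h>0$, it is the support function of a body satisfying (C), with area measure
$$\det R_h\,dp|_\Omega+\sum_j\alpha_j(h)\,\delta_{p_j},\qquad \alpha_j(h)=\tfrac12\int_0^{2\pi}\big(G_j^2-G_j'^{\,2}\big). \tag{6.1}$$
Mixed area measures of such functions follow by polarization.

**Proof of (b).** Condition (C) is preserved under Hausdorff limits, since limits of the support sets $O_j$ lie in the limiting support set. So $\mathcal A$ is closed.

Suppose $a\in\mathcal A$ and $a_1=0$. Then $O_1$ is a point or a segment, so $\gamma_1$ contains a circular arc of radius $r_1$. By analyticity, $\gamma_1$ is a circle of that radius. The Jacobi field generated by rotation about its axis vanishes on $\gamma_1$, and so does its conormal derivative, by (2.1). It therefore vanishes identically, and $\Sigma$ is part of a Delaunay surface. This surface is not a sphere, because $k=0$ on $\gamma_1$. Its closed curvature lines are then parallels, so every $p_j$ equals $\pm p_1$. This contradicts $m\ge3$.

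If the $p_j$ are linearly dependent, $\mathcal D$ has positive dimension and contains a point with a zero coordinate. That point is a limit of positive data, and a neighborhood of it misses $\mathcal A$.

For data near $a^0$ we solve
$$\det R_h=1+\langle b,p\rangle,\qquad \langle Dh,p_j\rangle=s_j\ \text{ on }\partial B_j,\qquad \alpha_j(h)=a_j$$
for $(h,s,b)\in C^{2,\alpha}(\overline\Omega)\times\mathbb R^m\times\mathbb R^3$ near $(1,c,0)$, which corresponds to $W$. The linearization is an oblique problem with $m+3$ additional unknowns and $m$ additional equations. It is Fredholm of index $3$.

Let $(\phi,\tau,b)$ be in its kernel. The mixed area measure of $W$ and $\phi$ is $\frac12\langle b,p\rangle\,dp|_\Omega$. Its barycenter vanishes, so $b=0$. Therefore
$$0=3V(W,\phi,\phi)=\int_\Omega h_{W-w_0}\det R_\phi+\sum_jh_{W-w_0}(p_j)\,\alpha_j(\phi),$$
where $w_0\in\operatorname{int}W$. Here $R_\phi$ is traceless, so $\det R_\phi\le0$. The functions $G_j$ associated with $\phi$ have mean zero, so $\alpha_j(\phi)\le0$ by Wirtinger's inequality. Hence $R_\phi=0$ and $\phi$ is linear.

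The kernel thus has dimension $3$, and the linearization is onto. The implicit function theorem gives solutions with $R_h>0$ for all $a$ near $a^0$. If $a\in\mathcal D$, the vanishing of the barycenter of (6.1) forces $b=0$. Claim 6.2 then gives $a\in\mathcal A$.

**Proof of (a).** By Claims 6.1 and 6.2, only stability remains. It means that (5.2) is nonnegative when $\tau=0$ and $\int_\Sigma u=0$; see [RS]. We use the Alexandrov–Fenchel inequality, whose capillary version in a half-space is developed in [MWWX].

Since $a_j>0$, analyticity shows that $K=r_j\kappa k$ has only finitely many zeros on $\partial\Sigma$. Smooth functions that satisfy (2.1) and vanish near these points are dense in $H^1(\Sigma)$. So it suffices to treat such a function $u$ with mean zero.

Write $u=\phi\circ N$. Condition (2.1) says that $\langle D\phi,p_j\rangle=0$ on $\partial B_j$. Extend $\phi$ as above; then $\phi(p_j)=0$. Let $Y=Y_a$ and $R=R_{h_Y}=A^{-1}-\operatorname{Id}$. Since $R$ is smooth and positive on the support of $\phi$ in $\overline\Omega$, the function $h_Y+\varepsilon\phi$ is a support function for small $\varepsilon$.

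We have $Lu=\operatorname{tr}(AR_\phi A)$ and $\operatorname{cof}R=A^2/K$. With $E=Y+W$, polarizing (6.1) gives
$$6V(\phi,E,Y)=\int_\Omega\phi\,(2+\operatorname{tr}R)=\int_\Sigma u=0,$$
$$6V(\phi,\phi,Y)=\int_\Omega\phi\operatorname{tr}(\operatorname{cof}R\cdot R_\phi)=\int_\Sigma uLu.$$
Let $E'$ be the body with support function $h_E+\varepsilon\phi$. The inequality $V(E',E,Y)^2\ge V(E',E',Y)\,V(E,E,Y)$ reduces to $V(\phi,\phi,Y)\le0$. Hence (5.2), which equals $-\int_\Sigma uLu$, is nonnegative.

**Proof of (c).** Let $p_1,\dots,p_4$ be the unit vectors in the directions
$$(0,0,1),\qquad(4,1,2),\qquad(-4,1,2),\qquad(0,-1,-3).$$
Take $\theta_1=3\pi/4$ and $\theta_2=\theta_3=\theta_4=11\pi/12$. The mutual distances of the $p_j$ exceed $\pi/3$, so the closed disks are disjoint. The $p_j$ are the outer normals of a tetrahedron $\mathcal P$. Let $f_j>0$ be its face areas, and put $a=a^0+sf$.

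As $s\to\infty$, we have $Y_a/\sqrt s\to\mathcal P$ after translations. If (C) held along a sequence $s\to\infty$, it would hold for $\mathcal P$. But $B_1$ contains the midpoint $(0,1,2)/\sqrt5$ of the arc $p_2p_3$, and hence interior points of the spherical triangle $p_2p_3p_4$. For such a direction, the only support point of $\mathcal P$ is the vertex opposite the first face. So (C) fails for all large $s$. This completes the proof of Theorem 1.3.

## 7. Final comments

The natural replacement for [AS2, Theorem 1.1] would assert that all data satisfying (1.1) are realized by an embedded capillary surface of genus zero, not necessarily convex. We have not proved this in full. Theorem 1.2 covers all positive forces, but it determines the topology only in cases (a) and (b). When some force is negative, moving the corresponding face away lowers $\Phi$ without bound, so our minimization does not apply. In that range we obtain only the surfaces of Theorem 1.3.

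The threshold for $H$ in Theorem 1.1 comes from a compactness argument. It would be interesting to estimate it in terms of the polyhedron and the angles.
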